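\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmAp}{Theorem 1$'$}
\newtheorem*{thmBp}{Theorem 2$'$}
\newtheorem*{thmCp}{Theorem 3$'$}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\partheading}[2]{\bigskip\begin{center}\Large\bfseries #1\\[2mm] #2\end{center}}

\title{\bf A short proof of the multiplicity one theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first part gives a short proof that, over a $p$-adic field, a distribution on $GL(n+1)$ invariant under conjugation by $GL(n)$ is fixed by transposition. The last step is a count of the orbits of $SL(2,A)$ on $A\times A$, for a commutative algebra $A$.

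The second part deduces the orthogonal and unitary cases from one lemma of linear algebra, with no further induction on the group and no Fourier transform. Multiplicity at most one follows in all three cases and in every dimension.
\end{abstract}

\section*{\centering Introduction}

Throughout, $\F$ denotes a non-archimedean local field of characteristic $0$, and $GL(n)=GL(n,\F)$ is placed in the upper left corner of $GL(n+1)$. This paper gives short proofs of the following theorem and of its orthogonal and unitary analogues.

\begin{thmA}
For all irreducible admissible representations $\pi$ of $GL(n+1)$ and $\rho$ of $GL(n)$, we have $\dim\Hom_{GL(n)}(\pi,\rho)\le 1$.
\end{thmA}

It is derived from a statement about distributions.

\begin{thmB}
Transposition fixes every distribution on $GL(n+1)$ that is invariant under conjugation by $GL(n)$.
\end{thmB}

Known reductions lead to a fixed matrix $X$ and a distribution on $\F^n\times(\F^n)^*$. We then regard $\F^n$ as a free module of rank one over a commutative algebra $A$ containing $X$. After a partial Fourier transform the distribution is invariant under $SL(2,A)$, which has finitely many orbits on $A\times A$. So the distribution can be written down, and it is visibly symmetric.

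For the other groups, let $\D$ be $\F$ or a quadratic extension of $\F$. Write $d\mapsto\bar d$ for the conjugation, which is trivial if $\D=\F$. Let $W$ be a $\D$-space of dimension $n+1$ with a non-degenerate hermitian form $\langle\cdot,\cdot\rangle$, linear in the first variable. Fix $e\in W$ with $\langle e,e\rangle\neq0$. Let $M$ be the isometry group of $W$ and let $G$ be the stabilizer of $e$, which is the isometry group of $e^\perp$.

\begin{thmAp}
For all irreducible admissible representations $\pi$ of $M$ and $\rho$ of $G$, we have $\dim\Hom_G(\pi,\rho)\le1$.
\end{thmAp}

Complete $e$ to a basis of $W$ by a basis of $e^\perp$ whose Gram matrix has entries in $\F$. Let $\delta:W\to W$ conjugate the coordinates, and put $\sigma(m)=\delta m^{-1}\delta$ for $m\in M$.

\begin{thmBp}
The anti-involution $\sigma$ fixes every distribution on $M$ that is invariant under conjugation by $G$.
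\end{thmBp}

Here we work with pairs $(x,w)\in M\times W$. If all the irreducible factors of the characteristic polynomial of $x$ are self-dual, the orbit of $(x,w)$ turns out to be stable under the involution, whatever $w$ is. The other factors contribute a single general linear group over $\D$, to which the first part applies.

Rallis and Schiffmann \cite{RS} stated these four theorems as conjectures. They proved Theorems 1 and 2 for $n\le 8$, and showed that the general linear case implies the others. The proof was completed by Aizenbud and Gourevitch \cite{AG} and published in \cite{AGRS}. Mezer \cite{M1,M2} extended it to odd characteristic, and in doing so removed Harish-Chandra's descent from the general linear case. Only the proofs below are new, and they differ from the earlier ones at two places.

For $GL(n)$ we follow \cite{M1} up to the point where $X$ is fixed. The first restriction on the support (Lemma \ref{cone}) goes back to \cite{RS}. The maps $\nu_t$ and their use on an open conjugacy class come from \cite{AG}, and the maps $\rho_P$ from \cite{M1}. From there the earlier proofs use a homogeneity theorem drawn from the Weil representation, a lemma on direct sums, and an induction on the size of a block. Lemma \ref{algebra} replaces all three. Its partial Fourier transform is that of \cite[\S8.3]{RS}, where it is applied to the algebra $\F[X]$; the gain comes from using the larger algebra $A$.

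For orthogonal and unitary groups the saving is greater. The proofs in \cite{RS,AGRS,M2} run a second induction, descend to centralizers, pass to the Lie algebra, and then treat distributions with singular support. This last step uses a stratification and submersions in \cite{RS}, and a second Fourier argument on each conjugacy class in \cite{AGRS,M2}. We keep only one splitting of the characteristic polynomial, similar to those of \cite[\S4]{M2}. Lemma \ref{stable} replaces the rest. Without the vector $w$ that lemma is a case of a classical result \cite[Ch.~4, I.2]{MVW}. The stability of the singular strata in \cite[\S19]{RS} is a forerunner of it.

Part I treats the general linear group and Part II the orthogonal and unitary groups. The Appendix states the three classical principles on invariant distributions that we use, labelled (A1), (A2) and (A3).

\partheading{Part I}{General Linear Group}

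\section{Introduction}

An $l$-space is a Hausdorff, locally compact, totally disconnected space that is countable at infinity. For such a space $Y$, the locally constant functions of compact support form a space $\Sc(Y)$, and a distribution is a linear form on $\Sc(Y)$. We identify distributions on a closed subset with distributions on $Y$ supported in that subset.

Suppose that an $l$-group $\widetilde H$ acts on $Y$ and that $H$ is an open subgroup of index two. A distribution is \emph{skew} if the elements of $H$ fix it and the other elements of $\widetilde H$ change its sign. If $T$ is $H$-invariant and $h\in\widetilde H\setminus H$, then $T-hT$ is skew. So the vanishing of all skew distributions means that every $H$-invariant distribution is $\widetilde H$-invariant.

In this part, apart from Proposition \ref{criterion}, $G=GL(n)$ and $\g=\mathfrak{gl}(n)$. We write $V$ and $V^*$ for the spaces of columns and of rows of length $n$. Thus $v^*v$ is a scalar and $vv^*$ is a matrix. On $Y_n=\g\times V\times V^*$ put
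\[
g(X,v,v^*)=(gXg^{-1},gv,v^*g^{-1}),\qquad \sigma(X,v,v^*)=(\tp X,\tp v^*,\tp v).
\]
This defines an action of $\widetilde G=G\rtimes\{1,\sigma\}$, where $\sigma g\sigma=\tp g^{-1}$. For a symmetric matrix $s\in G$, the element $\sigma_s=s^{-1}\sigma$ acts by
\[
\sigma_s(X,v,v^*)=(s^{-1}\,\tp Xs,\ s^{-1}\,\tp v^*,\ \tp v\,s).
\]

\begin{thmC}
Every skew distribution on $Y_n$ is zero.
\end{thmC}

Sections 2 and 3 reduce Theorems 1 and 2 to Theorem 3. Section 4 contains the only computation with distributions. Theorem 3 is proved by induction in Sections 5 and 6.

\section{Theorem 2 implies Theorem 1}

This step is standard. We use the criterion of Gelfand and Kazhdan \cite{GK}, in the form of \cite[Lemma 4.2]{P}. Let $N$ be a closed subgroup of an $l$-group $L$, both unimodular. Let $\tau$ be an involutive anti-automorphism of $L$ that preserves $N$ and fixes all $N$-biinvariant distributions. Then every irreducible admissible representation $\Pi$ of $L$, with contragredient $\Pi^*$, satisfies
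\[
\dim\Hom_N(\Pi,1)\cdot\dim\Hom_N(\Pi^*,1)\le1 .
\]

\begin{proposition}\label{criterion}
Let $G$ be a closed subgroup of an $l$-group $M$, both unimodular. Let $\sigma$ be an involutive anti-automorphism of $M$ that preserves $G$ and fixes all distributions on $M$ invariant under conjugation by $G$. Let $\pi$ and $\rho$ be irreducible admissible representations of $M$ and $G$. Suppose that composition with $m\mapsto\sigma(m)^{-1}$ turns each of them into its contragredient. Then $\dim\Hom_G(\pi,\rho)\le1$.
\end{proposition}

\begin{proof}
Take $L=M\times G$, $\tau=(\sigma,\sigma)$, and let $N$ be the diagonal copy of $G$. An $N$-biinvariant distribution on $L$ has the form
\[
\varphi\longmapsto\int_G\langle T,\varphi(mg,g)\rangle\,dg,
\]
where $T$ acts on the variable $m$ and is invariant under conjugation by $G$. Composing $\varphi$ with $\tau$ changes $\varphi(mg,g)$ into $\varphi(\sigma(g)\sigma(m),\sigma(g))$. Since $\sigma$ fixes $T$ and $dg$, we may replace this by $\varphi(gm,g)$, and then, conjugating $m$, by $\varphi(mg,g)$. So the criterion applies to $\Pi=\pi\otimes\rho^*$. Now $\Pi^*$ is the composite of $\Pi$ with an automorphism preserving $N$. Hence both dimensions in the criterion equal $\dim\Hom_G(\pi,\rho)$.
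\end{proof}

For a general linear group the contragredient of $\pi$ is $g\mapsto\pi(\tp g^{-1})$ by \cite[Theorem 7.3]{BZ}. So Theorem 1 follows from Theorem 2.

\section{A linearization}

Let $\widetilde G$ act on $\mathfrak{gl}(n+1)$ by conjugation and transposition.

\begin{lemma}\label{linear}
If Theorem 3 holds for $n$, every skew distribution on $\mathfrak{gl}(n+1)$ or on $GL(n+1)$ is zero. In particular Theorem 2 holds for $n$.
\end{lemma}

\begin{proof}
The lower right entry is an invariant function on $\mathfrak{gl}(n+1)$, and each of its fibers is a copy of $Y_n$. The determinant is an invariant function on $GL(n+1)$, and each of its fibers is closed in $\mathfrak{gl}(n+1)$. Apply (A1) to these two functions in turn.
\end{proof}

\section{The case of a commutative algebra}

Let $A=\prod A_i$ be a finite product of algebras $A_i=\F[z]/(p_i^{r_i})$, with the $p_i$ irreducible and not necessarily distinct. The ideals of $A_i$ form a finite chain, so $A$ has finitely many ideals, all principal. Choose a linear form $\ell$ on $A$ that is non-zero on the smallest non-zero ideal of each $A_i$. Then the bilinear form $\ell(xy)$ is non-degenerate.

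Fix a non-trivial additive character $\psi$ of $\F$. With the self-dual measure on $A$, define the Fourier transform on $A\times A$ by
\[
\widehat\varphi(x',y')=\iint\varphi(x,y)\,\psi\bigl(\ell(xy'+x'y)\bigr)\,dx\,dy,
\qquad \langle\widehat S,\varphi\rangle=\langle S,\widehat\varphi\rangle .
\]

\begin{lemma}\label{algebra}
Let $S$ be a distribution on $A\times A$ that is invariant under $(x,y)\mapsto(ax,a^{-1}y)$ for all $a\in A^\times$. If $S$ and $\widehat S$ are supported in $\{xy=0\}$, then $S$ is invariant under $(x,y)\mapsto(y,x)$.
\end{lemma}

\begin{proof}
Put
\[
\mathcal F\varphi(x,\xi)=\int_A\varphi(x,y)\,\psi(\ell(y\xi))\,dy,
\]
and define a distribution $R$ by $\langle R,\mathcal F\varphi\rangle=\langle S,\varphi\rangle$. For $a\in A$, multiplication by $\psi(\ell(axy))$ fixes $S$. This says that $R$ is invariant under $(x,\xi)\mapsto(x,\xi+ax)$. The same multiplication fixes $\widehat S$, and $\mathcal F\widehat\varphi(x,\xi)=\mathcal F\varphi(-\xi,x)$. So $R$ is also invariant under $(x,\xi)\mapsto(x+a\xi,\xi)$. These maps generate $SL(2,A)$, because $A$ is a product of local rings.

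The orbits of $SL(2,A)$ on $A\times A$ are classified by the ideal $I=Ax+A\xi$. Indeed, if $I=Ad$, then $(x,\xi)$ is $d$ times a unimodular pair, so it is equivalent to $(d,0)$. The orbits are locally closed and finite in number, and each carries at most one invariant distribution up to a scalar. So the dimension of the space of invariant distributions is at most the number of ideals. The Haar measures of the subspaces $I\times I$ are invariant and linearly independent, hence form a basis. Undoing $\mathcal F$, we obtain
\[
S=\sum_I c_I\,\mu_I ,
\]
where $\mu_I$ is a Haar measure on $I\times I^\perp$ and $I^\perp$ is the ideal orthogonal to $I$ for $\ell(xy)$.

The $\mu_I$ are linearly independent eigenvectors of $A^\times$, so $A^\times$ fixes each $\mu_I$ with $c_I\ne0$. Write $I=\prod I_i$ and $I^\perp=\prod I_i^\perp$. The unit with component $t\in\F^\times$ in $A_i$ and $1$ elsewhere multiplies $\mu_I$ by $|t|^{\pm(\dim I_i-\dim I_i^\perp)}$. So $c_I\neq0$ forces $\dim I_i=\dim I_i^\perp$ for all $i$. Since the ideals of $A_i$ form a chain, $I=I^\perp$. A Haar measure on $I\times I$ is symmetric, and the lemma follows.
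\end{proof}

\section{Reduction to the singular set}

Theorem 3 is clear for $n=0$. Let $n\ge1$ and assume it for $n-1$.

\begin{lemma}\label{cone}
A skew distribution on $Y_n$ is supported in $\{v^*v=0\}$.
\end{lemma}

\begin{proof}
By (A1) it suffices to show that, for $t\ne0$, the set $\{v^*v=t\}\subset Y_n$ carries no non-zero skew distribution. Project this set to the quadric $v^*v=t$ in $V\times V^*$, on which $G$ is transitive. Let $e_n$ be the last basis vector. The stabilizer of $(e_n,t\,\tp e_n)$ in $\widetilde G$ is generated by $GL(n-1)$ and $\sigma_s$, where $s$ is the scalar matrix $t$. It acts on the fiber $\mathfrak{gl}(n)$ by conjugation and transposition. We conclude by (A2) and Lemma \ref{linear} for $n-1$.
\end{proof}

The characteristic polynomial of $X$ is invariant under $\widetilde G$. By (A1) we may therefore fix a monic polynomial $f$ of degree $n$ and consider only the closed set $\g_f\times V\times V^*$, where $\g_f$ consists of the matrices with characteristic polynomial $f$. Let $\mathcal D$ be the space of skew distributions on this set, and let $\Sigma$ be the union of their supports. We must show that $\Sigma$ is empty.

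\begin{lemma}\label{line}
Let $(X,v,v^*)\in\Sigma$. Then $v^*X^kv=0$ for all $k\ge0$, and $(X+t\,vv^*,v,v^*)\in\Sigma$ for all $t\in\F$.
\end{lemma}

\begin{proof}
For a polynomial $P$ prime to $f$, the map
\[
\rho_P(X,v,v^*)=(X,\,P(X)v,\,v^*P(X))
\]
is a homeomorphism of $\g_f\times V\times V^*$ that commutes with $\widetilde G$. It preserves $\mathcal D$, hence $\Sigma$. By Lemma \ref{cone}, $v^*P(X)^2v=0$ on $\Sigma$. We may take $P=1+cz^k$ for all but finitely many $c\in\F$, and the coefficient of $c$ gives $v^*X^kv=0$.

The map $\nu_t(X,v,v^*)=(X+t\,vv^*,v,v^*)$ is a homeomorphism of $Y_n$ that commutes with $\widetilde G$. On $\Sigma$ it does not change the characteristic polynomial, because
\[
\det(z-X-t\,vv^*)=\det(z-X)\Bigl(1-t\sum_{k\ge0}z^{-k-1}\,v^*X^kv\Bigr).
\]
So $\nu_t$ also preserves $\mathcal D$ and $\Sigma$.
\end{proof}

\section{Analysis on a fixed conjugacy class}

Suppose that $\Sigma$ is not empty, and let $Z$ be the closure of its projection to $\g_f$. It is a finite union of conjugacy classes, so by Baire's theorem one of them, say $\mathcal O$, is open in $Z$. The set $\mathcal O\times V\times V^*$ meets $\Sigma$, and the elements of $\mathcal D$ can be restricted to it. We shall show that all these restrictions vanish, which is a contradiction.

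Fix $X\in\mathcal O$ and let $(X,v,v^*)\in\Sigma$. By Lemma \ref{line} the line $X+t\,vv^*$ lies in $Z$, so it lies in $\mathcal O$ for small $t$. Hence $vv^*$ belongs to the tangent space $[\g,X]$ of $\mathcal O$. Taking traces, we get
\begin{equation}\label{commutant}
v^*av=\operatorname{tr}(a\,vv^*)=0\qquad\text{for every matrix $a$ commuting with $X$.}
\end{equation}

Decompose the $\F[z]$-module $V$, with $z$ acting as $X$, into a direct sum of modules $A_i=\F[z]/(p_i^{r_i})$. This identifies $V$ with an algebra $A=\prod A_i$ as in Section 4, and $X$ with multiplication by an element of $A$. Identify $V^*$ with $A$ by means of the symmetric form $\ell(xy)$, and let $s$ be the matrix of this form. Write $(x,y)\in A\times A$ for $(v,v^*)$. Then:
\begin{itemize}
\item a unit $a\in A^\times$ is an element of $G$ that fixes $X$ and sends $(x,y)$ to $(ax,a^{-1}y)$;
\item $\sigma_s$ fixes $X$ and exchanges $x$ and $y$, so in particular $\mathcal O$ is stable under $\widetilde G$;
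\item condition \eqref{commutant} gives $\ell(axy)=0$ for all $a\in A$, that is, $xy=0$.
\end{itemize}

Let $T\in\mathcal D$, and let $\widehat T$ be its Fourier transform in the variables $(v,v^*)$, with kernel $\psi(v^*v'+v'^*v)$. This kernel is invariant under $\widetilde G$, so $\widehat T\in\mathcal D$. The class $\mathcal O$ has an invariant symplectic form, hence an invariant measure, so the centralizer of $X$ is unimodular. We may therefore apply (A2) to the projection $\mathcal O\times V\times V^*\to\mathcal O$.

The restriction of $T$ corresponds to a distribution $S$ on $A\times A$ that is invariant under $A^\times$ and changes sign when $x$ and $y$ are exchanged. The formula in (A2) shows that the restriction of $\widehat T$ corresponds to $\widehat S$. Both $T$ and $\widehat T$ are supported in $\Sigma$, so $S$ and $\widehat S$ are supported in $\{xy=0\}$. By Lemma \ref{algebra}, $S=-S$. Thus the restriction of $T$ is zero, as required.

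\medskip
\noindent{\bf Conclusion.} Theorems 3, 2 and 1 hold for all $n$ and all $\F$.

\partheading{Part II}{Orthogonal and Unitary Groups}

\section{Introduction}

From now on $\D$, $W$, $M$, $G$, $e$ and $\delta$ are as in Theorems 1$'$ and 2$'$. The adjoint of $a\in\End_\D(W)$ is written $a^*$. An $\F$-linear bijection $g$ of $W$ is \emph{anti-unitary} if $\langle gw,gw'\rangle=\langle w',w\rangle$ for all $w,w'$. It then satisfies $g(dw)=\bar d\,gw$. The map $\delta$ is an example.

Let $\widetilde M$ be the group formed by the pairs $(g,1)$ with $g\in M$ and the pairs $(g,-1)$ with $g$ anti-unitary. It contains $M$ with index two, also when $\D=\F$. It acts on $W$ through $g$, and on $\End_\D(W)$ by
\[
(g,1)\,a=gag^{-1},\qquad (g,-1)\,a=ga^*g^{-1}.
\]
These maps are $\D$-linear automorphisms or anti-automorphisms of $\End_\D(W)$. They preserve characteristic polynomials and the subset $M$. On $M$, the element $(\delta,-1)$ acts as $\sigma$.

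\begin{thmCp}
Every skew distribution on $M\times W$ is zero.
\end{thmCp}

Section 8 deduces Theorems 1$'$ and 2$'$ from this. Section 9 is linear algebra, and Section 10 combines it with Theorem 3.

\section{Theorem 3$'$ implies Theorems 2$'$ and 1$'$}

Let $B$ be the set of $w\in W$ with $\langle w,w\rangle=\langle e,e\rangle$. It is closed and stable under $\widetilde M$, and $M$ is transitive on it by Witt's theorem. The stabilizer of $e$ in $\widetilde M$ is generated by $G$ and $(\delta,-1)$. By (A2), the skew distributions on $M\times B$ correspond to the distributions on $M$ that are invariant under conjugation by $G$ and change sign under $\sigma$. So Theorem 3$'$ implies Theorem 2$'$.

By \cite[Ch.~4, II.1]{MVW}, the contragredient of an irreducible admissible representation $\pi$ of $M$ is $m\mapsto\pi(\delta m\delta)$, and the same holds for $G$. Theorem 1$'$ then follows from Proposition \ref{criterion}.

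\section{Stable orbits}

For a monic $p\in\D[z]$ with $p(0)\neq0$, let $p^\dagger$ be the monic multiple of $z^{\deg p}\,\bar p(1/z)$. We call $p$ \emph{self-dual} if $p^\dagger=p$. If $x\in M$, then $x^*=x^{-1}$, so the algebra $\D[x]$ is stable under $*$. In this algebra $p(x)^*$ is a unit times $p^\dagger(x)$.

\begin{lemma}\label{stable}
Let $x\in M$, and suppose that every irreducible factor of its characteristic polynomial is self-dual. Then, for every $w\in W$, some element of $\widetilde M\setminus M$ fixes $(x,w)$.
\end{lemma}

\begin{proof}
Put $A=\D[x]$. We look for an anti-unitary $g$ with $gw=w$ and $ga=a^*g$ for all $a\in A$. If $W$ is an orthogonal sum of $A$-submodules, we can treat each summand separately, with the corresponding component of $w$. So we may assume that $W\ne0$ and that $W$ is its only non-zero non-degenerate submodule.

By hypothesis $*$ preserves each maximal ideal of $A$, so it fixes each idempotent. Hence $A$ is local, and its ideals are the powers of a principal ideal $\varpi A$. One of $\varpi+\varpi^*$ and $\varpi-\varpi^*$ also generates this ideal, so we may assume that $\varpi^*=\pm\varpi$. Let $J=J^*$ be the smallest non-zero ideal of $A$.

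Write $w=\varpi^ku$ with $u\notin\varpi W$. It suffices to obtain $gu=u$, for then $gw=\pm w$, and we may replace $g$ by $-g$. Since $A$ is commutative,
\begin{equation}\label{cyclic}
\langle a^*y,b^*y\rangle=\langle by,ay\rangle\qquad(a,b\in A,\ y\in W).
\end{equation}

\emph{Case 1: $\langle Jy,y\rangle\neq0$ for some $y$.} Then $Ay$ is free of rank one. It is non-degenerate, because each of its non-zero submodules contains $Jy$. So $W=Ay$, and $u$ is also a generator. By \eqref{cyclic}, the map $g(au)=a^*u$ has the required properties.

\emph{Case 2: $\langle Jy,y\rangle=0$ for all $y$.} Choose $y,y'$ with $\langle Jy,y'\rangle\ne0$. We claim that $y,y'$ is a basis of $W$ over $A$. Suppose that $ay+by'$ is orthogonal to $Ay+Ay'$, with $(a,b)\neq(0,0)$. After multiplication by a power of $\varpi$, we may assume that $a$ and $b$ lie in $J$. Pairing with $Ay'$ then gives $a=0$, and pairing with $Ay$ gives $b=0$, a contradiction. So $Ay+Ay'$ is free on $y,y'$ and non-degenerate, which proves the claim.

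Since $W$ is free and $u\notin\varpi W$, we have $Ju\neq0$. So we may take $y=u$ above. The $\D$-bilinear form $(a,b)\mapsto\langle abu,y'\rangle$ on $A$ is non-degenerate, because its radical is an ideal not containing $J$. Hence there is a unique $c\in A$ such that
\begin{equation}\label{twist}
\langle ay',u\rangle=\langle cau,y'\rangle\qquad(a\in A).
\end{equation}
Conjugating \eqref{twist} and then using it again, we find
\[
\langle a^*u,y'\rangle=\langle c^*a^*y',u\rangle=\langle cc^*a^*u,y'\rangle ,
\]
so $cc^*=1$. Define
\[
g(au+by')=a^*u+c^*b^*y'.
\]
By \eqref{cyclic}, $g$ reverses the form on $Au$ and on $Ay'$. By \eqref{twist},
\[
\langle g(au),g(by')\rangle=\langle ca^*bu,y'\rangle=\langle a^*by',u\rangle=\langle by',au\rangle .
\]
So $g$ is anti-unitary. It fixes $u$, and $ga=a^*g$ for all $a\in A$.
\end{proof}

\section{Descent to the general linear group}

We now prove Theorem 3$'$. By (A1) it suffices to consider the set $Y$ of pairs $(x,w)$ such that $x$ has a given characteristic polynomial $f$. We may assume that $Y$ is not empty, so that $f^\dagger=f$. Write
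\[
f=f_0\,f_+\,f_+^\dagger ,
\]
where the three factors are monic and pairwise coprime, and $f_0$ collects the self-dual irreducible factors of $f$. Put $k=\deg f_+$. Choose $\varepsilon\in\D[z]$ congruent to $1$ modulo $f_+$ and to $0$ modulo $f_0f_+^\dagger$. For $(x,w)\in Y$, the operator $\varepsilon(x)$ is the projection on $\ker f_+(x)$ in the primary decomposition. Its adjoint is the projection on $\ker f_+^\dagger(x)$.

Thus $(x,w)\mapsto\varepsilon(x)$ is a continuous $\widetilde M$-equivariant map from $Y$ to the set $B$ of idempotents $\eta$ of rank $k$ with $\eta\eta^*=\eta^*\eta=0$. To give $\eta\in B$ is to give a decomposition
\[
W=W_0\perp(W_+\oplus W_-),\qquad W_+=\eta W,\quad W_-=\eta^*W,
\]
with $W_+$ and $W_-$ totally isotropic of dimension $k$. By Witt's theorem $M$ is transitive on $B$.

Fix $\eta$. Choose bases of $W_+$ and $W_-$ that are dual for the hermitian form, and let $\alpha,\beta\in\D^k$ be the columns of coordinates in these bases. The stabilizer of $\eta$ in $M$ is the unimodular group $M_0\times GL(k,\D)$, where $M_0$ is the isometry group of $W_0$. A matrix $h\in GL(k,\D)$ acts by $(\alpha,\beta)\mapsto(h\alpha,\tp{\bar h}^{-1}\beta)$. Put $v=\alpha$ and $v^*=\tp{\bar\beta}$. The fiber over $\eta$ is then $Y'\times Y''$, where
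\begin{align*}
Y'&=\{(x_0,w_0)\in M_0\times W_0:\ \det(z-x_0)=f_0\},\\
Y''&=\{(h,v,v^*):\ \det(z-h)=f_+\}.
\end{align*}
The set $Y''$ is closed in the space $Y_k$ of Part I, taken over the field $\D$, and $GL(k,\D)$ acts on it as in Part I.

Let $g_0$ be any anti-unitary map of $W_0$. Let $g_1$ be the anti-unitary map $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$ of $W_+\oplus W_-$. The element $\gamma=(g_0\oplus g_1,-1)$ fixes $\eta$. It acts on $Y'$ as $(g_0,-1)$, and on $Y''$ by $(h,v,v^*)\mapsto(\tp h,\tp v^*,\tp v)$.

By (A2), a skew distribution on $Y$ corresponds to a distribution $S$ on $Y'\times Y''$ that is invariant under $M_0\times GL(k,\D)$ and satisfies $\gamma S=-S$. Consider $\langle S,\varphi'\otimes\varphi''\rangle$, with $\varphi'\in\Sc(Y')$ and $\varphi''\in\Sc(Y'')$.

For fixed $\varphi''$ this is an $M_0$-invariant distribution on $Y'$. By Lemma \ref{stable} every $M_0$-orbit in $Y'$ is stable under $(g_0,-1)$, so by (A3) the distribution is fixed by $(g_0,-1)$. For fixed $\varphi'$ it is a $GL(k,\D)$-invariant distribution on $Y''$, so by Theorem 3 it is fixed by transposition. The products $\varphi'\otimes\varphi''$ span $\Sc(Y'\times Y'')$. Hence $\gamma S=S$, and $S=0$.

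\medskip
\noindent{\bf Conclusion.} Theorems 3$'$, 2$'$ and 1$'$ hold in every dimension.

\medskip
\noindent{\bf Remark.} The argument also applies with $M\times W$ replaced by $\operatorname{Lie}(M)\times W$. There $x^*=-x$, and one takes for $p^\dagger$ the monic multiple of $\bar p(-z)$.

\section*{\centering Appendix: Three classical principles}

Let an $l$-group $\widetilde H$ act continuously on an $l$-space $Y$, and let $H$ be an open subgroup of index two.

\medskip
\noindent{\bf (A1) Localization} \cite[\S1.4]{B}. {\sl Let $q:Y\to B$ be a continuous $\widetilde H$-invariant map to an $l$-space. If every skew distribution on every fiber of $q$ is zero, then every skew distribution on $Y$ is zero.}

\medskip
\noindent{\bf (A2) Frobenius descent} \cite[\S1.5]{B}. {\sl Let $q:Y\to B$ be a continuous $\widetilde H$-equivariant map to an $l$-space on which $H$ is transitive. Let $b\in B$, with stabilizers $H_b\subset\widetilde H_b$, and assume that $H$ and $H_b$ are unimodular. Then
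\[
\langle T,\varphi\rangle=\int_{H/H_b}\bigl\langle S,\ y\mapsto\varphi(hy)\bigr\rangle\,dh
\]
defines a bijection between the distributions $S$ on $q^{-1}(b)$ that are skew for $\widetilde H_b$ and the skew distributions $T$ on $Y$. The support of $S$ is the intersection of $q^{-1}(b)$ with the support of $T$.}

\medskip
\noindent{\bf (A3) Stable orbits} (Gelfand and Kazhdan \cite{GK}; see \cite[Theorems 6.13 and 6.15]{BZ}). {\sl Suppose that the action of $H$ on $Y$ is obtained by taking $\F$-points in an algebraic action of a linear algebraic group on a variety, all defined over $\F$. If every $H$-orbit is stable under $\widetilde H$, then every $H$-invariant distribution on $Y$ is $\widetilde H$-invariant.}

\end{document}
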